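\documentclass[12pt,amsmath,amssymb]{revtex4}
\begin{document}

\title{The Exact Threshold for Open Inflationary Bubbles in Gauss-Bonnet
Brane Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Coleman-De Luccia instanton exists on a Gauss-Bonnet
brane, using the exact Friedmann equation and full backreaction. For every
non-negative quartic double well with a de Sitter false vacuum, and for
Linde's open inflation potential in an explicit range of parameters, we prove
that it exists if and only if $-V_{\phi\phi}>4H^2$ at the top of the barrier.
This holds at every energy scale. It also holds for the Randall-Sundrum brane
and for Einstein gravity, where it shows that the ``grey zone'' of Balek and
Demetrian contains no instantons for these potentials. For an arbitrary
barrier we prove that the inequality at the top is sufficient, and that it
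must hold somewhere on the barrier. The latter statement fails, with any
constant in place of $4$, if $H^2\propto\rho^q$ with $q>2$. Finally, we bound
the expansion after tunneling from below without the slow-roll approximation.
\end{abstract}
\maketitle

\section{Introduction}

Measurements of the microwave background and of baryon acoustic oscillations
give $\Omega_K=0.001\pm0.002$ \cite{planck}, which leaves room for a slightly
open universe. Such a universe arises inside a bubble nucleated in a false
vacuum, provided that inflation continues after the tunneling
\cite{open,linde}. The scenario needs a Coleman-De Luccia (CDL) instanton
\cite{cdl}, and not every barrier has one. Sometimes only the homogeneous
Hawking-Moss solution \cite{hm} is available.

In Einstein gravity the question is governed by the ratio
$-V_{\phi\phi}/H^2$ \cite{hm,js}. Balek and Demetrian \cite{bd} showed that
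$-V_{\phi\phi}>4H^2$ is sufficient if it holds at the top of the barrier, and
that it must hold somewhere on the barrier. For an asymmetric barrier these
conditions generally leave a gap, which they called the grey zone. Some
potentials do have instantons in it \cite{bd,hw}. For the quartic potential,
Ref.~\cite{bd} gave numerical evidence that there are none, and argued for
the same conclusion for Linde's potential. Vicentini \cite{vic} supported
this analytically for small asymmetry, on a fixed background or with small
backreaction. We know of no proof in the full theory.

On a brane the Friedmann equation is modified, and less is known. For the
Randall-Sundrum (RS) model \cite{rs} there are numerical solutions
\cite{dhs04}, a thin-wall analysis \cite{db}, and expansions about the
Hawking-Moss solution \cite{dem}. String theory suggests adding a
Gauss-Bonnet (GB) term in the bulk. For that case del Campo, Herrera and
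Saavedra \cite{dhs} replaced the Friedmann equation by its high-energy form
$H^2\propto\rho^{2/3}$, and found an instanton numerically for one choice of
parameters.

Our purpose is to obtain an exact criterion for the complete GB equation.
Theorems 1 and 2 establish both conditions of Ref.~\cite{bd} on the brane.
The necessary condition requires a new argument, because the inequality
behind the Einstein proof is false in the RS regime. Theorem 2 also contains
a free function, which lets it reach into the grey zone. This gives our main
result, the necessary and sufficient condition of Theorem 3.

The paper is organized as follows. In Sec.~II we write down the Euclidean
equations and prove these theorems. In Sec.~III we bound the number of
e-folds inside the bubble. We conclude in Sec.~IV.

\section{The Euclidean cosmological equations on the Gauss-Bonnet brane}

\subsection{Field equations}

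We consider a $Z_2$-symmetric brane of tension $\lambda$ carrying a canonical
scalar field. Up to boundary terms the action is
\begin{equation}
S=\frac1{2\kappa_5^2}\int d^5x\sqrt{-g_5}\,
(R-2\Lambda_5+\alpha\,\mathcal L_{GB})
+\int d^4x\sqrt{-g_4}\,(\mathcal L_\phi-\lambda).
\end{equation}
The bulk is anti-de Sitter space with curvature scale $\mu$, and
$0\le4\alpha\mu^2<1$. The Friedmann equation \cite{gb} is
$H^2+k/a^2=F(\rho)$, with $F$ defined by
\begin{equation}
\kappa_5^2(\rho+\lambda)=2\sqrt{\mu^2+F}\,(3-4\alpha\mu^2+8\alpha F).
\label{gb}
\end{equation}
We choose $\lambda$ so that $F(0)=0$, and include any excess tension in the
potential.

We call a function $F$ \emph{admissible} if $s=\sqrt F$ is smooth and
positive for $\rho>0$, and
\begin{equation}
s_{\rho\rho}\le0,\qquad \rho\,s_\rho\ge s/3 . \label{adm}
\end{equation}
The function defined by Eq.~(\ref{gb}) is admissible. Indeed, with
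$y=\sqrt{\mu^2+s^2}$ we have
\[
\kappa_5^2\rho=6(1-4\alpha\mu^2)(y-\mu)+16\alpha(y^3-\mu^3).
\]
This is increasing and convex in $s$, so its inverse is concave. Moreover
$s\,\partial_sy\le2(y-\mu)$ and $s\,\partial_sy^3\le3(y^3-\mu^3)$, so that
$s\,\partial_s\rho\le3\rho$. The power laws $F=\beta\rho^q$ with
$2/3\le q\le2$ are admissible too. They include the GB regime ($q=2/3$),
Einstein gravity ($q=1$) and the RS regime ($q=2$).

A \emph{barrier} is a smooth function $V\ge0$ on $[\phi_-,\phi_+]$ whose
critical points are exactly the two endpoints and an interior maximum
$\phi_M$. The higher endpoint is the false vacuum, and we assume that its
energy is positive. We write
\[
V_M=V(\phi_M),\qquad H_M^2=F(V_M),\qquad M^2=-V_{\phi\phi}(\phi_M).
\]
Our examples are the quartic double well and Linde's potential \cite{linde},
\begin{equation}
V=\frac12m^2\phi^2\left(1+\frac h{1+x^2}\right),\qquad
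x=\frac{\phi-v}\delta . \label{linde}
\end{equation}

Take the $O(4)$-invariant metric $d\tau^2+a(\tau)^2d\Omega_3^2$, and let a
prime denote $d/d\tau$. With $u=\phi'$, $K=u^2/2$ and $\rho=V-K$, the
Euclidean equations are
\begin{equation}
a'^2=1-a^2F(\rho),\qquad u'+3\frac{a'}au=V_\phi , \label{eom}
\end{equation}
together with
\begin{equation}
\rho'=3\frac{a'}au^2,\qquad a''=-Qa,\qquad Q=F(\rho)+3KF_\rho(\rho).
\label{eom2}
\end{equation}
An \emph{instanton} is a solution on $[0,T]$ with $a>0$ inside, $a=u=0$ at
both poles, and $\phi$ nonconstant with values in $[\phi_-,\phi_+]$. Its
\emph{order} is the number of times it crosses $\phi_M$. The CDL instanton
has order one.

We note three elementary facts.
\begin{enumerate}
\item At a zero of $a'$ we have $F=a^{-2}$, and hence $a''<0$. So $a$ has a
single maximum, $\rho$ increases from each pole towards it, and $\rho>0$ on
an instanton.
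\item By uniqueness, $u$ and $V_\phi$ never vanish together on a nonconstant
solution. So the zeros of $u$ are simple, and between consecutive zeros the
field crosses $\phi_M$ exactly once.
\item At the maximum of $\phi$ we need $V_\phi\le0$, and at its minimum
$V_\phi\ge0$. In our two examples the restriction to $[\phi_-,\phi_+]$ is
therefore automatic.
\end{enumerate}

\subsection{Existence of the instanton}

For Einstein gravity the following count is given in Refs.~\cite{bd,hw}. We
use their shooting strategy, but stop each solution when $\rho$ reaches zero.
This bounds the velocity and avoids the singular region, whose form depends
on $F$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $F$ be smooth, positive and
nondecreasing for $\rho>0$, let $V$ be a barrier, and let $l\ge1$ be an
integer. If $M^2>l(l+3)H_M^2$, there is an instanton of order $l$.}

\medskip\noindent\emph{Proof.} We may assume $V(\phi_-)>0$. Continue $V$ by
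constants outside the barrier, so that $V_\phi$ is Lipschitz. For
$\xi\in[\phi_-,\phi_M]$ take the solution with $\phi(0)=\xi$, $u(0)=a(0)=0$
and $a'(0)=1$. It exists and depends continuously on $\xi$, by the usual
contraction argument for $(a/\tau,\phi,u/\tau)$. Let $(0,T)$ be the maximal
interval on which $a>0$ and $\rho>0$. There $|u|<\sqrt{2V_M}$ and $a''<0$.
While $a'\ge0$ we have $a''\le-F(V(\xi))\,a$. So $a'$ becomes negative, and
$T$ is finite. A nonconstant solution ends in one of two ways.

(R) $a(T)=0$. Then $a^3u\to0$, and integrating $(a^3u)'=a^3V_\phi$ gives
$|u(\tau)|\le\int_\tau^T|V_\phi|\,d\tau$ near $T$. Thus $u(T)=0$. If
$V_\phi(\phi(T))$ vanished, this estimate and the Lipschitz property would
make $\phi$ constant. Hence $\phi(T)\ne\phi_M$ and $\rho(T)>0$. The field has
not left the barrier, since $a^3u$ would afterwards be a nonzero constant.
The solution is an instanton.

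(S) $a(T)>0$ and $\rho(T)=0$. Then $u(T)\ne0$, since otherwise
$u=V=V_\phi=0$ at $T$.

Let $n(\xi)$ be the number of zeros of $u$ in $(0,T)$. It is finite in both
cases. Fix $\tau_1$ close to $T$, and then take $\tilde\xi$ close to $\xi$.
The two solutions have the same number of zeros in $(0,\tau_1]$.

In case (R), concavity of $a$ ends the neighboring solution within a further
time $a(\tau_1)/|a'(\tau_1)|$, which is as small as we wish. Its velocity is
bounded, so it cannot cross $\phi_M$ in that time. Hence
$n(\xi)\le n(\tilde\xi)\le n(\xi)+1$.

In case (S), the neighbor has $a'/a\le-c<0$ after $\tau_1$, with $c$
independent of $\tau_1$, and $|u|'\ge-\max|V_\phi|$. So $|u|$ cannot fall
below $|u(T)|/2$ within a fixed time, during which
$\rho'\le-\frac34c\,u(T)^2$. Since $\rho(\tau_1)$ is as small as we wish, the
neighbor ends before $u$ vanishes again. Hence $n(\tilde\xi)=n(\xi)$.

The argument of case (R), applied to the constant solution $\phi_-$, shows
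that solutions with $\xi$ near $\phi_-$ never reach $\phi_M$. They have
$n=0$.

As $\xi\to\phi_M$, the function $u/[(\xi-\phi_M)a]$ converges on compact
subsets of $[0,\pi/H_M)$ to a nonzero solution, regular at $\tau=0$, of
\[
w''+5H_M\cot(H_M\tau)\,w'+(M^2-4H_M^2)\,w=0 .
\]
This is the radial eigenvalue equation on $S^6$. The zonal harmonic $\zeta$
of degree $l-1$ has $l$ nodal intervals and the smaller eigenvalue
$[l(l+3)-4]H_M^2$. By Sturm comparison, $w$ changes sign in each of these
intervals. (In the last one, $w,\zeta>0$ would give
$(w/\zeta)'\le-c\sin^{-5}(H_M\tau)$ near the pole, which is impossible.) So
$n\ge l$ for $\xi$ near $\phi_M$.

The set $\{\xi\in(\phi_-,\phi_M):n(\xi)\ge l\}$ is therefore open and
nonempty, and its infimum $\xi_*$ exceeds $\phi_-$. Thus $n(\xi_*)<l$, and
$n$ is not locally constant at $\xi_*$. This solution must be of type (R),
with $n(\xi_*)=l-1$. It crosses $\phi_M$ exactly $l$ times. $\square$

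\subsection{Absence of instantons}

The Einstein argument of Ref.~\cite{bd} rests on $Q\ge F(V)$. For
$F=\beta\rho^2$ we have $Q=\beta\rho(6V-5\rho)$, which violates this
inequality when $\rho<V/5$. The following weaker bound survives. Put
\[
r=\rho/V\in(0,1],\qquad \Theta=\min(1,\tfrac52r).
\]

\medskip\noindent\textbf{Lemma.} \emph{If $F$ is admissible, then
$Q\ge(2\Theta-r)F(V)$, with strict inequality for $2/5<r<1$.}

\medskip\noindent\emph{Proof.} Note that $2\Theta-r=\min(4r,2-r)$. Let
$t=s(\rho)/s(V)$. By Eq.~(\ref{adm}), $r\le t\le r^{1/3}$. Concavity gives
$Ks_\rho(\rho)\ge s(V)-s(\rho)$, and hence $Q/F(V)\ge6t-5t^2$. This is
concave in $t$, so we need only check the endpoints. For $t=r$,
\[
6r-5r^2-4r=r(2-5r),\qquad 6r-5r^2-(2-r)=(1-r)(5r-2).
\]
For $t^3=r$,
\[
6t-5t^2-4t^3=t(3-4t)(2+t),\qquad 6t-5t^2-(2-t^3)=(1-t)(4t-t^2-2).
\]
The last two expressions are positive for $0<t<3/4$ and for $2-\sqrt2<t<1$,
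respectively. These intervals cover $(0,1)$. $\square$

\medskip\noindent\textbf{Theorem 2.} \emph{Let $F$ be admissible and let $V$
be a barrier. Suppose that a $C^1$ function $\omega$ on $(\phi_-,\phi_+)$
satisfies}
\begin{align}
V_{\phi\phi}+4F(V)-3\omega V_\phi&\ge2\,(\omega V_\phi-4\omega^2V)_+\,,
\label{h1}\\
\omega_\phi+\omega^2&\le F(V)/V, \label{h2}
\end{align}
\emph{where $X_+=\max(X,0)$. Then there is no instanton of any order. In
particular, taking $\omega=0$, an instanton requires $-V_{\phi\phi}>4F(V)$
somewhere on the barrier.}

\medskip
As in Refs.~\cite{bd,esp}, we regard $\rho$ as a function of $\phi$. The
quantity $Z$ below reduces to the one used in Ref.~\cite{bd} when $\Theta=1$
and $\omega=0$. The weight $\omega$ is modeled on the integral identities for
semilinear equations on a fixed sphere \cite{sphere}. The factor $\Theta$
compensates for the smallness of $Q$ at small $r$.

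\medskip\noindent\emph{Proof.} Suppose that an instanton exists, and take an
arc between consecutive zeros of $u$. Reversing $\tau$ if necessary, we have
$u>0$ on it, with $\phi$ running from $\phi_1$ to $\phi_2$. Put $P=4a'u/a$.
Equations (\ref{eom}) and (\ref{eom2}) give
\begin{equation}
\frac{d\rho}{d\phi}=\frac34P,\qquad
\frac{dP}{d\phi}=-4Q+\frac{P(V_\phi-P)}{2K},\qquad
\frac{d\ln a^4}{d\phi}=\frac P{2K}. \label{arc}
\end{equation}
Define
\[
A=V_\phi-4\omega V,\qquad Y(\phi,\rho)=\Theta A+4\omega\rho,\qquad Z=Y-P .
\]
Using $Y(Y-V_\phi)-P(P-V_\phi)=Z(Y+P-V_\phi)$, we obtain from
Eq.~(\ref{arc})
\begin{equation}
\frac d{d\phi}(a^4Z)+\mathcal B\,a^4Z=a^4\mathcal N, \label{id}
\end{equation}
where
\[
\mathcal B=\frac34Y_\rho+\frac{Y-V_\phi}{2K},\qquad
\mathcal N=Y_\phi+\mathcal B\,Y+4Q .
\]
The corner of $\Theta$ is harmless. The function $Z$ is locally Lipschitz,
and $dr/d\phi=0$ almost everywhere on the set $r=2/5$. So Eq.~(\ref{id})
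holds almost everywhere if the branch $\Theta=1$ is used on that set. With
$j=(1-\Theta)/(1-r)\in[0,1]$ we have
\[
\frac{Y-V_\phi}{2K}=-\frac{jA}{2V}-2\omega ,
\]
so $\mathcal B$ is bounded on the arc.

We now compute $\mathcal N$. For $r\ge2/5$ we have $Y=V_\phi-4\omega(V-\rho)$
and $\mathcal B=\omega$. For $r<2/5$ we have
$Y=\rho\,(\frac52V_\phi/V-6\omega)$. Substitution gives
\[
\mathcal N=\Theta(V_{\phi\phi}-3\omega V_\phi)
-4(\Theta-r)V(\omega_\phi+\omega^2)+4Q+\mathcal R .
\]
Here $\mathcal R=0$ in the first case, while in the second
\[
\mathcal R=\frac{35-20j}{16}\,\frac{rA^2}V-\Big(\frac52+2j\Big)r\,\omega A
\ \ge\ -2\Theta\,(\omega A)_+ .
\]
Since $\Theta\ge r$, the hypotheses and the Lemma yield
\[
\mathcal N\ge4\,[\,Q-(2\Theta-r)F(V)\,]\ge0 .
\]
The last inequality is strict near the ends of the arc, where $r\to1$ from
below.

Hence $a^4Z\exp\int\mathcal B\,d\phi$ is strictly larger at $\phi_2$ than at
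$\phi_1$. But at both ends $u=0$ and $a^4Z=a^4V_\phi$. This is $\ge0$ at
$\phi_1$ and $\le0$ at $\phi_2$, a contradiction. $\square$

\medskip
By Theorem 1, the constant $4$ in the necessary condition cannot be raised.
The RS exponent is also the largest for which a condition of this kind holds.

\medskip\noindent\textbf{Proposition.} \emph{Let $F=\beta\rho^q$ with $q>2$,
and let $\epsilon>0$. There is a barrier with
$-V_{\phi\phi}\le\epsilon F(V)$ everywhere which has a CDL instanton.}

\medskip\noindent\emph{Proof.} Follow a solution in the potential $1+\phi^2$
from some $\xi>0$ to a time $\tau_1>0$ at which still $a'>0$. Let
$\phi_1=\phi(\tau_1)$. For large $B$ put $\Delta^2=4B^{1-q}/(\epsilon\beta)$
and $\phi_M=\phi_1+2\Delta$. Let $V=1+\phi^2$ on $[0,\phi_1]$, and
$V=2B-B(\phi-\phi_M)^2/\Delta^2$ for $|\phi-\phi_M|\le\Delta$. Join the two
pieces by an increasing convex arc with matching slopes, and extend $V$
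evenly about $\phi_M$. Then $-V_{\phi\phi}\le\frac12\epsilon F(V)$, which
leaves room to smooth the junctions.

Between $\phi_1$ and $\phi_M$ the change of $\rho$ is at most
$12\sqrt B\,\Delta/a(\tau_1)=O(B^{1-q/2})$. So $K$ stays bounded away from
zero, the crossing takes a time $O(\Delta)$, and $a'^2=1-a^2F(\rho)$ changes
by $o(1)$. For large $B$ the field therefore reaches $\phi_M$ while $a'>0$.
With $V$ now fixed, this property is open in $\xi$ and fails for $\xi$ near
$0$. At the infimum of the values of $\xi$ that have it, the field first
reaches $\phi_M$ exactly when $a'=0$. Reflection about that point gives a CDL
instanton. $\square$

\subsection{The exact threshold}

\noindent\textbf{Theorem 3.} \emph{Let $F$ be admissible. Let $V$ be either
\begin{enumerate}
\item[(a)] a non-negative quartic polynomial with two minima, the higher of
which has positive energy, or
\item[(b)] the potential (\ref{linde}) with $0<h\le1/2$ and
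$0<\delta/v\le h/16$.
\end{enumerate}
If $M^2>4H_M^2$, a CDL instanton exists. If $M^2\le4H_M^2$, there is no
instanton of any order. On the GB brane, the CDL instanton therefore exists
if and only if}
\begin{equation}
\kappa_5^2(V_M+\lambda)<\sqrt{4\mu^2+M^2}\,
\big(3-4\alpha\mu^2+2\alpha M^2\big). \label{main}
\end{equation}

\medskip\noindent\emph{Proof.} Existence is Theorem 1, and Eq.~(\ref{main})
restates $F(V_M)<M^2/4$. Suppose that $M^2\le4H_M^2$. Concavity of $s$ gives
$4F(V)\ge M^2V^2/V_M^2$. The right side of Eq.~(\ref{h1}) is at most
$V_\phi^2/(8V)$, and it vanishes where $\omega V_\phi\le0$. Let $\iota=1$ on
the false vacuum side of $\phi_M$ and $\iota=0$ on the true vacuum side. By
Theorem 2 it suffices to find $\omega$, with $\omega V_\phi\le0$ on the true
vacuum side, such that
\begin{align}
V_{\phi\phi}+M^2\frac{V^2}{V_M^2}-3\omega V_\phi
&\ge\iota\,\frac{V_\phi^2}{8V}, \label{c1}\\
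\omega_\phi+\omega^2&\le\frac{M^2V}{4V_M^2}. \label{c2}
\end{align}
These conditions no longer involve $F$. They are invariant under rescalings
of $V$ and affine changes of $\phi$.

\medskip\noindent\emph{(a) The quartic potential.} We may take the barrier to
be $[-\ell,1]$ with $0<\ell\le1$, and
\[
-V_\phi=f=\phi\,g,\qquad g=(\phi+\ell)(1-\phi).
\]
The false vacuum is at $-\ell$, and $M^2=\ell$. Put
\[
b=1-\ell,\qquad z=\ell+\tfrac23b\phi\in(0,1],\qquad \nu=\ell/(4V_M).
\]
Then $V_M-V=\frac14\phi^2(2z-\phi^2)$. The condition $V(1)\ge0$ reads
$V_M\ge(1+2\ell)/12$, so $\nu\le3\ell/(1+2\ell)\le1$. Also
\[
V-V(1)=\tfrac1{12}(1-\phi)^2\,[\,3\phi^2+(1+2\ell)(1+2\phi)\,].
\]
On the barrier the square bracket is at least $3(\phi+\ell)^2$, and at least
$(1+2\ell)(1+\phi)^2$. Therefore
\begin{equation}
f^2\le4\phi^2V,\qquad V/V_M\ge(1-\phi^2)^2 . \label{q1}
\end{equation}
We choose
\[
\omega=\omega_0+e\,\nu f,\qquad \omega_0=\frac{2b}{3z},
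\]
with $e=0$ if $\ell\le1/2$ and $e=3/4$ if $\ell>1/2$. Then
$\omega V_\phi\le0$ for $\phi>0$, and
\[
\partial_\phi\omega_0+\omega_0^2=0,\qquad
V_{\phi\phi}+\ell-3\omega_0V_\phi=(3\ell+\tfrac23b^2)\,\phi^2/z .
\]
Since $\ell(1-V^2/V_M^2)\le8\nu(V_M-V)$, Eq.~(\ref{c1}) follows from
\begin{equation}
3\ell/z+\nu\,(3eg^2-4z+2\phi^2)\ge\iota/2 . \label{q2}
\end{equation}

Let $\ell\le1/2$. Then Eq.~(\ref{c2}) is trivial. For $\phi<0$ we have
$z\le\ell$, and the left side of Eq.~(\ref{q2}) is at least $3-4\ell\ge1$.
For $\phi>0$,
\[
z(4z-2\phi^2)\le\tfrac56\big(4\ell+\tfrac89b^2\big)\le1+2\ell\le3\ell/\nu .
\]
By convexity, the middle inequality need only be checked at $\ell=0$ and
$\ell=1/2$. This proves Eq.~(\ref{q2}).

Let $\ell>1/2$. Since $2\phi^2=3z-\ell-2g$, the parenthesis in
Eq.~(\ref{q2}) equals $\frac94g^2-2g-z-\ell$, which is at least
$-\frac49-z-\ell$. For $\phi<0$ the left side of Eq.~(\ref{q2}) is then at
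least $3-\frac{22}9>\frac12$. For $\phi>0$ it is non-negative, because
$3\ell/z\ge\nu(1+2\ell)\ge\nu(\frac49+1+\ell)$.

It remains to prove Eq.~(\ref{c2}) for $\ell>1/2$. By Eq.~(\ref{q1}) it is
enough that
\begin{equation}
f_\phi+2\omega_0f+\tfrac34f^2\le\tfrac43(1-\phi^2)^2 . \label{q3}
\end{equation}
We have $f_\phi=1-3\phi^2+b(2\phi-1)$. From $0\le g\le1-\phi^2$ we get
$\frac34f^2\le\frac19$. For $\phi>0$ we have $\phi+\ell\le2z$, so
$2\omega_0f\le\frac83b\,\phi(1-\phi)\le\frac23b$, while $\omega_0f\le0$ for
$\phi\le0$. Since $b<1/2$, Eq.~(\ref{q3}) follows from
\[
(\phi-\tfrac16)_+\le\tfrac29+\tfrac13\phi^2+\tfrac43\phi^4 .
\]
This holds because the right side is positive and convex, and its tangent at
$\phi=1/2$ is $\phi-\frac19$.

\medskip\noindent\emph{(b) Linde's potential.} Put $\sigma=\delta/v$ and
$\gamma=\sigma/h$, so that $2\sigma\le\gamma\le1/16$. We work with
$W(x)=V/(hm^2v^2)$, for which
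\[
f\equiv-W_x=(1+\sigma x)\left[\frac{x-\sigma}{(1+x^2)^2}-\gamma\right].
\]
The true vacuum is at $x=-1/\sigma$. The fraction is positive only for
$x>\sigma$, has a single maximum there, and exceeds $\gamma$ at $x=0.1$. So
$W$ is a barrier with $x_M<0.1$. From $x_M=\sigma+\gamma(1+x_M^2)^2$ we get
$\sigma<x_M\le\sigma+1.021\gamma\le0.096$.

Write $x=\tan\theta$, $\sigma=\tan\theta_0$ and $c=1+\sigma^2\le1.001$.
Differentiating
\[
W=\frac{(1+\sigma x)^2}{2h}+\frac{\sigma^2}2
+\frac12\,\mathrm{Re}\,\frac{(1+i\sigma)^2}{1+ix}
\]
gives
\begin{align}
p\equiv-W_{xx}&=c\cos^3\theta\,\cos(3\theta-2\theta_0)-\sigma\gamma,
\label{p}\\
W_{xxx}&=3c\cos^4\theta\,\sin(4\theta-2\theta_0),\nonumber\\
W_{xxxx}&=12c\cos^5\theta\,\cos(5\theta-2\theta_0).\nonumber
\end{align}
Hence $p\le c$ everywhere, and $p_M=p(x_M)\ge0.94$. We choose
\[
\omega=-\frac\eta\chi,\qquad \chi=1-\eta\,(x-x_M),\qquad
\eta=\frac{W_{xxx}(x_M)}{3p_M}.
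\]
At the top, $0<4\theta-2\theta_0\le2\sigma+4(x_M-\sigma)\le5.1\gamma$. Thus
$0<\eta\le5.5\gamma\le0.344$.

Let $G=x/(1+x^2)^2\le0.325$. On the false vacuum side, $x>x_M$, we have
$\gamma\le G$. Treating $x\le2$ and $x\ge2$ separately, we find
$\gamma x\le0.16$ there. Consequently, on that side,
\[
\chi\ge1-5.5\gamma x>0,\qquad 1+\sigma x\le1.08,\qquad
0\le f\le(1+\sigma x)(G-\gamma)\le G .
\]
So $\omega$ is smooth on the barrier and has the required sign. Equation
(\ref{c2}) holds because its left side vanishes. Equation (\ref{c1}) becomes
\begin{equation}
p+\frac{3\eta f}\chi+\iota\,\frac{f^2}{8W}\le p_M\frac{W^2}{W_M^2}.
\label{l1}
\end{equation}
Now $W_M\ge W(0)\ge3/2$, and $W\ge1$ for $x\ge0$. So Eq.~(\ref{l1}) holds
wherever $\Phi\ge L$, with
\[
\Phi=p_M-p-3\eta f/\chi,\qquad L=\tfrac43c\,(W_M-W)+\iota f^2/8 .
\]
We divide the barrier into five intervals.

(i) $|x|\le1/4$. The function $\chi\Phi$ and its derivative vanish at $x_M$,
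and $(\chi\Phi)_{xx}=\chi W_{xxxx}+\eta W_{xxx}$. Here $W_{xxxx}\ge2.85$. For
$x\ge x_M$ we have $W_{xxx}\ge0$ and $0.91\le\chi\le1$. For $x\le x_M$ we
have $\eta|W_{xxx}|\le1.04$ and $1\le\chi\le1.12$. Thus
$(\chi\Phi)_{xx}\ge1.8$, and $\Phi\ge0.8(x-x_M)^2$. Since $|f|\le c|x-x_M|$,
we get $L\le c^2(\frac23+\frac18)(x-x_M)^2\le\Phi$.

(ii) $1/4\le x\le1/2$. Here $W_{xxx}$ is log-concave in $\theta$, and its
endpoint values show that $W_{xxx}\ge1.8$. Also $p\le0.72$, $f\le0.32$ and
$\chi\ge0.82$. Therefore
\[
\Phi_x=W_{xxx}-\frac{3\eta p}\chi-\frac{3\eta^2f}{\chi^2}\ge0.72,\qquad
L_x=\frac43cf+\frac14fp\le0.49 ,
\]
and $\Phi\ge L$ persists.

(iii) $1/2\le x\le1$. Here $W/W_M\ge(1+h/2)/(1+h)\ge5/6$, so the right side
of Eq.~(\ref{l1}) exceeds $0.65$. On the left, $p\le0.18$, $f^2/8\le0.014$,
and
\[
3\eta f/\chi\le16.5\gamma\cdot\tfrac{33}{32}\,(0.325-\gamma)/0.656\le0.43 .
\]
The sum is less than $0.63$.

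(iv) $x\ge1$. Here $p\le0$ and $W/W_M\ge2/3$, so the right side exceeds
$0.41$. We claim that $G-\gamma\le0.3\,(1-5.5\gamma x)$. On $[1,2]$ the
function $G$ is convex, so it is enough to check $x=1,2$ with
$\gamma=0,1/16$. For $x\ge2$ the claim follows from $5.5xG\le1$ and
$G\le0.3$. Thus $3\eta f/\chi\le0.34$, and the left side is less than $0.36$.

(v) $x\le-1/4$. Here $f\le0$ and $\iota=0$. For $x\le-1/\sqrt3$,
Eq.~(\ref{p}) gives $p\le0$. On the rest of the interval $p\le0.68$ and
$W/W_M\ge0.87$, so the right side exceeds $0.71$. $\square$

\medskip
We apply this to the model of Ref.~\cite{dhs}, in Planck units, with $h=1/2$,
$v=3.5$ and $\delta=0.1$. These values lie in the range (b). They give
$x_M\simeq0.0866$, $V_M\simeq9.21\,m^2$ and $M^2\simeq593\,m^2$. For
$F=\beta\rho^{2/3}$ the CDL instanton exists if and only if
\[
\beta<\beta_c=\frac{M^2}{4V_M^{2/3}}\simeq33.7\,m^{2/3}.
\]
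The values $m=10^{-6}$ and $\beta=10^{-3}$ of Ref.~\cite{dhs} give
$M^2/H_M^2\simeq13.5$. So that model has a CDL instanton and, by Theorem 1,
also an instanton of order two. Above $\beta_c\simeq3.37\times10^{-3}$ it has
none.

The width $\delta=0.1$ is the one in the first figure caption of
Ref.~\cite{dhs}. The text there gives $\delta^2=0.1$ instead. For that width,
Eq.~(\ref{p}) shows that $-V_{\phi\phi}<62\,m^2$, and that $V$ is convex for
$x\le-1/\sqrt3$. For larger $x$ we have $4F(V)>120\,m^2$. By Theorem 2, the
wider barrier has no instanton.

\section{Inflation after tunneling}

We first locate the point $\phi_T$ at which the field emerges on the true
vacuum side. By Eq.~(\ref{eom}) we may write $a'=\cos\psi$ and
$a\,s(\rho)=\sin\psi$, with $\psi$ running from $0$ to $\pi$. Then
\[
\psi'=Q/s=s+3s_\rho u^2\ge\sqrt{6F_\rho}\,|u| .
\]
Every instanton therefore satisfies
\begin{equation}
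\int\sqrt{6F_\rho(\rho)}\;|d\phi|\le\pi . \label{range}
\end{equation}
(For other gravitational bounds on field excursions, see Ref.~\cite{feb}.)

Inside the bubble the universe is open, and
\[
\dot a^2=1+a^2F(\rho),\qquad
\ddot\phi+3\frac{\dot a}a\dot\phi+V_\phi=0,\qquad
\rho=\tfrac12\dot\phi^2+V,
\]
with $a=\dot\phi=0$ and $\phi=\phi_T$ at $t=0$. For the potential
(\ref{linde}) the field decreases until it first reaches the minimum
$\phi=0$, at a time $t_f$. Since $a(0)=0$, we count the e-folds without the
curvature term:
\[
N=\int_0^{t_f}\sqrt{F(\rho)}\,dt .
\]
Let $V_T=V(\phi_T)$ and $H_T^2=F(V_T)$. We have $a\ge t$ and
$\dot a/a\ge\sqrt F$, so $N\ge1$ implies $a(t_f)\ge e^{N-1}/H_T$.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $F$ be admissible and let $V$
be a barrier of the form (\ref{linde}). Put
$J(\rho)=\int_0^\rho F(\rho_1)\,d\rho_1/\rho_1$ and
$U_T=\frac12m^2\phi_T^2$. Then}
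\begin{equation}
N\ge\frac3{2m^2}\,\frac{J(U_T)^2}{J(V_T)} . \label{N}
\end{equation}

\medskip\noindent\emph{Proof.} From $-\dot\rho\ge3\sqrt F\,\dot\phi^2$ we get
$\int F^{3/2}\rho^{-1}\dot\phi^2\,dt\le J(V_T)/3$. The Cauchy-Schwarz
inequality then gives
\[
\frac13NJ(V_T)\ge
\left(\int_0^{\phi_T}\frac{F(\rho)}{\sqrt\rho}\,d\phi\right)^2 .
\]
By Eq.~(\ref{adm}), $F/\sqrt\rho$ increases with $\rho$. Since
$\rho\ge\frac12m^2\phi^2$, the integral is at least $J(U_T)/(\sqrt2\,m)$.
$\square$

\medskip
For $F=\beta\rho^q$ the bound reads $N\ge(3\beta/2qm^2)(U_T^2/V_T)^q$. When
$V_T\simeq U_T$ this is the leading slow-roll estimate of Ref.~\cite{dhs},
now obtained as an inequality for the exact evolution.

For the parameters used above, with $\delta=0.1$, we have
$F_\rho\ge F_\rho(V_M)\simeq3.18$ on the instanton. Equation (\ref{range})
gives $\phi_T>2.78$. The ratio $V_T/U_T$ is at most $1.1$ for $\phi_T\le3.3$,
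and at most $1.5$ otherwise. In both cases $U_T^2/V_T>3.5\,m^2$. Every CDL
bubble of this model therefore has
\[
N>22.5\times3.5^{2/3}>51 .
\]

\section{Conclusion}

We have studied the nucleation of open universes on a Gauss-Bonnet brane with
the exact Friedmann equation. For an arbitrary barrier,
$-V_{\phi\phi}>4H^2$ at the top guarantees a CDL instanton, and no instanton
exists unless this inequality holds somewhere. For quartic double wells, and
for Linde's potential in the stated range, the condition at the top is both
necessary and sufficient. The brane parameters enter only through
Eq.~(\ref{main}). For the model of Ref.~\cite{dhs} we have proved that the
instanton exists, found the coupling at which it disappears, and shown that
more than 51 e-folds follow before the field reaches its minimum.

These results concern $O(4)$-symmetric solutions. We have not computed decay
rates or proved that the CDL instanton is unique. Balek and Demetrian also
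asked for the largest class of potentials in which the top of the barrier
decides existence. Equations (\ref{c1}) and (\ref{c2}) give a sufficient
test for belonging to that class, valid for all admissible Friedmann
equations at once, but we do not claim that they characterize it.

\end{document}
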